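\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}

\begin{document}

\title[A short proof of well-posedness for a 2D quadratic NLS]
{A short proof of low regularity well-posedness for a 2D quadratic
non-linear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bejenaru and
De Silva that the equation
$$ iu_t-\Delta u=u^2 $$
is locally well-posed in $H^s(\R^2)$ for every $s$ above the critical
exponent $s_c=-1$. We iterate in a Bourgain space whose Sobolev weight is
placed on the positive part of the time frequency. No dyadic decomposition
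is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns rough solutions of the Cauchy problem
\begin{equation}\label{E}
\begin{cases}
iu_t-\Delta u=u^2, & x\in\R^n,\ t\in\R,\\
u(x,0)=f(x)\in H^s(\R^n),
\end{cases}
\end{equation}
where $u$ is complex valued. The equation is invariant under
$u\mapsto\lambda^2u(\lambda x,\lambda^2t)$, so its critical exponent is
$s_c=\frac n2-2$. Strichartz estimates give local well-posedness for
$s\ge\max(0,s_c)$, see \cite{cw}. When $n\le3$ the exponent $s_c$ is
negative, and the $X^{s,b}$ spaces of Bourgain \cite{bo} and their variants
lead further:
\begin{itemize}
\item for $n=3$: well-posedness for $s>-\frac12$ \cite{tao}, with recent
work at the critical regularity in \cite{bbc};
\item for $n=1$: well-posedness for $s>-\frac34$ \cite{kpv}, extended to
the sharp range $s\ge-1$ by Bejenaru and Tao \cite{bt};
\item for $n=2$: well-posedness for $s>-\frac34$ \cite{cdks}, extended to
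$s>-1$ by Bejenaru and De Silva \cite{bd}, and ill-posedness at $s=-1$
\cite{io}.
\end{itemize}
Kishimoto \cite{ki} obtained the well-posedness ranges of \cite{bt,bd} for
nonlinearities involving $\bar u^2$ as well.

In dimensions one and two the usual bilinear $X^{s,b}$ estimate is false
below $s=-\frac34$, so the space has to be changed. The space in \cite{bd},
modelled on that of \cite{bt}, is the sum of a Besov-type $X^{s,b}$ space
and a second space used far from the paraboloid $\tau=|\xi|^2$. It also
carries the weight $\max(1,-\tau)^{10}$. Its bilinear estimate is split
into four, each proved by dyadic case analysis, and some of the required
convolution estimates are taken from earlier work of Bejenaru.

Our purpose is to give a simpler proof of the main theorem of \cite{bd},
which reads as follows.

\begin{thm}\label{lwp}
Let $n=2$, $s>-1$, $r>0$, and set
$$B_r:=\{f\in H^s(\R^2):\|f\|_{H^s}<r\}.$$
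There are $T=T(s,r)>0$ and a continuous map $f\mapsto u[f]$ from $B_r$ to
$C([0,T];H^s)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $s'\ge s$ the map is continuous from
$B_r\cap H^{s'}$, with the $H^{s'}$ topology, to $C([0,T];H^{s'})$.
\item[(ii)] If $f\in B_r\cap H^3$, then
$u[f]\in C([0,T];H^3)\cap C^1([0,T];H^1)$, and $u[f]$ is a classical
solution of \eqref{E}.
\end{enumerate}
\end{thm}

In (ii), classical means that the two sides of the equation agree as
continuous $H^1$-valued functions of $t$. Such solutions are unique, by
Gronwall's inequality in $L^2$. By density, the theorem therefore
determines the map $f\mapsto u[f]$.

The simplification comes from one change in the $X^{s,b}$ norm:
$$\la\xi\ra^s\quad\text{is replaced by}\quad(1+\max(\tau,0))^{s/2}.$$
The two weights are comparable on the paraboloid. With the new one, a
product loses only a power of the \emph{smaller} of the two incoming time
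frequencies. As a result, the kernel of the main bilinear estimate is
bounded pointwise by a sum of two kernels. One is handled by the $L^4$
Strichartz estimate, and the other by a Loomis--Whitney inequality. We
prove both, in a few lines each. The whole argument uses only elementary
integral inequalities, Plancherel's theorem and the contraction principle.

Several ideas are borrowed. That the solution lives essentially in
$\{\tau>0\}$, and that the norm should exploit this, was observed in
\cite{bt}. For $b=\frac12$ and $\tau\ge2|\xi|^2$ our weight is comparable
to the $L^2$ weight that \cite{bd} uses in that region. Norms with powers
of $\la\tau\ra$ in place of $\la\xi\ra$ also serve to control boundary
traces in half-line problems \cite{ho,ca}. The auxiliary
$L^2_\xi L^1_\tau$ norm and the treatment of the Duhamel term are standard
\cite{bo,gtv,bt}. Lemma \ref{str} is Strichartz's estimate \cite{st}, with
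its well-known convolution proof (see \cite{fo}). Lemma \ref{lw} is an
explicit case of the nonlinear Loomis--Whitney inequality
\cite{bcw,bht,ksch}, which was applied to the 2D Zakharov system in
\cite{bhht}. In proving it we use the Cauchy--Schwarz inequality as Koch
and Steinerberger do in \cite{ks}. What is new here, as far as we know, is
the choice of weight and the resulting pointwise reduction.

In Section 2 we define the space, state two bilinear estimates and deduce
Theorem \ref{lwp} from them. The two estimates are proved in Sections 3
and 4.

\section{Description of the Function Space $E$}

We write $\la y\ra:=1+|y|$ and $\tau^\pm:=\max(\pm\tau,0)$. Fourier
transforms, in any number of variables, are normalized by
$g(y)=\int e^{iy\cdot\eta}\hat g(\eta)\,d\eta$, so that
$\widehat{gh}=\hat g*\hat h$. We use the norm
$\|f\|_{H^s}:=\|\la\xi\ra^s\hat f\|_{L^2}$. The notation $A\les B$ means
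$A\le CB$ with $C$ depending only on $s$ and on a time cutoff fixed below.

It is enough to prove Theorem \ref{lwp} for $-1<s<0$, because by (i) the
case $s=-\frac12$ contains all the cases $s\ge0$. Fix such an $s$ and put
$a:=-\frac s2$ and $b:=\frac{3+s}4$. Then
\begin{equation}\label{ab}
0<a<\tfrac12<b,\qquad a+b<1,\qquad 2b-1=\tfrac12-a.
\end{equation}
For $\zeta=(\xi,\tau)\in\R^2\times\R$ let
$$\sigma=\sigma(\zeta):=\tau-|\xi|^2,\qquad
w(\zeta):=(1+\tau^+)^{-a}\la\sigma\ra^b.$$
We work on the Fourier side, with the norms
$$\|U\|_X:=\|wU\|_{L^2(\R^3)},\qquad
\|U\|_Y:=\Big\|\la\xi\ra^s\int|U(\xi,\tau)|\,d\tau\Big\|_{L^2_\xi}.$$
Our space is the Banach space $E:=X\cap Y$, normed by the sum of the two
norms. It has three elementary properties.

\medskip

$\bullet$ \emph{Monotonicity:} both norms depend only on $|U|$ and increase
with it.

\medskip

$\bullet$ \emph{Energy estimate:} if $\hat u\in Y$, then
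$u\in C(\R;H^s)$ by dominated convergence, and
\begin{equation}\label{en}
\sup_t\|u(t)\|_{H^s}\le\|\hat u\|_Y.
\end{equation}

$\bullet$ \emph{Slow variation of the weight:} since $a+b<1$, for all
$\theta\in\R$ we have
\begin{equation}\label{slow}
w(\xi,\tau+\theta)\le\la\theta\ra\,w(\xi,\tau),
\qquad\text{and in particular}\qquad
w(\zeta)\les\la\sigma\ra\la\xi\ra^s.
\end{equation}

The substance of the proof is the following pair of bilinear estimates.

\begin{prop}\label{main}
For all non-negative $U,V\in X$,
\begin{align}
\|\la\sigma\ra^{-1}(U*V)\|_X&\les\|U\|_X\|V\|_X,\label{bx}\\
\|\la\sigma\ra^{-1}(U*V)\|_Y&\les\|U\|_X\|V\|_X.\label{by}
\end{align}
\end{prop}

In convolutions we always write $\zeta=\zeta_1+\zeta_2$, with
$\zeta_j=(\xi_j,\tau_j)$ and $\sigma_j=\sigma(\zeta_j)$, and we set
$$\mu:=\min(\la\tau_1\ra,\la\tau_2\ra),\qquad
L:=\max(\la\sigma\ra,\la\sigma_1\ra,\la\sigma_2\ra).$$

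\begin{rem}
The reason for the choice of $w$ is the inequality
\begin{equation}\label{key}
(1+\tau_1^+)(1+\tau_2^+)\le(1+\tau^+)\,\mu.
\end{equation}
To prove it, note that $\tau_1=\tau-\tau_2$ gives
$1+\tau_1^+\le(1+\tau^+)(1+\tau_2^-)$. Multiply by $1+\tau_2^+$ and use
$(1+\tau_2^-)(1+\tau_2^+)=\la\tau_2\ra$. The same argument applies with the
indices exchanged.
\end{rem}

We now show that Proposition \ref{main} implies the theorem. Fix
$\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[0,1]$, and define
\begin{align*}
\mathcal Sf(\xi,\tau)&:=\hat\psi(\tau-|\xi|^2)\hat f(\xi),\\
\mathcal DH(\xi,\tau)&:=\int
\frac{\hat\psi(\tau-|\xi|^2)-\hat\psi(\tau-\tau')}{\tau'-|\xi|^2}\,
H(\xi,\tau')\,d\tau'.
\end{align*}
If $H=\hat h\in L^1(\R^3)$, these are the space-time Fourier transforms of
\begin{equation}\label{phys}
\psi(t)e^{-it\Delta}f\qquad\text{and}\qquad
-i\psi(t)\int_0^te^{-i(t-t')\Delta}h(t')\,dt'.
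\end{equation}
For the second, use Fubini's theorem and
$$-i\int_0^te^{i(t-t')|\xi|^2}e^{it'\tau'}dt'
=\frac{e^{it|\xi|^2}-e^{it\tau'}}{\tau'-|\xi|^2}.$$

\begin{lem}\label{lin}
We have $\|\mathcal Sf\|_E\les\|f\|_{H^s}$ and
$\|\mathcal DH\|_E\les\|\la\sigma\ra^{-1}H\|_E$.
\end{lem}

\begin{proof}
Let $k(\theta):=\la\theta\ra^{-3}$, and let $*_\tau$ denote convolution in
$\tau$. By \eqref{slow} and Minkowski's inequality,
\begin{equation}\label{kk}
\|k(\sigma)g(\xi)\|_E\les\|\la\xi\ra^sg\|_{L^2},\qquad
\|k*_\tau J\|_E\les\|J\|_E.
\end{equation}
Since $|\hat\psi|\les k$, the bound for $\mathcal S$ follows. The quotient
in the definition of $\mathcal D$ is bounded in modulus by a constant times
$$\frac{k(\tau-|\xi|^2)+k(\tau-\tau')}{\la\tau'-|\xi|^2\ra}.$$
This follows from $|\hat\psi|\les k$ when $|\tau'-|\xi|^2|\ge1$, and from
$|(\hat\psi)'|\les k$ otherwise. Hence, with $J:=\la\sigma\ra^{-1}|H|$,
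$$|\mathcal DH|\les k(\sigma)\int J(\xi,\tau')\,d\tau'+k*_\tau J,$$
and \eqref{kk} gives $\|\mathcal DH\|_E\les\|J\|_Y+\|J\|_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lwp}]
We first take $T=1$ and a small radius $\delta$, and remove this
restriction in the last step.

\medskip
\noindent\textbf{Step 1.} The fixed point.

Let $\omega(\xi)=\la\varepsilon\xi\ra^{\kappa}$, where $\varepsilon>0$ and
$\kappa\ge0$. Multiplication by $\omega$ commutes with $\mathcal D$. Also
$\omega(\xi)\le\omega(\xi_1)\omega(\xi_2)$, so that
$\omega|U*V|\le|\omega U|*|\omega V|$. Lemma \ref{lin} and Proposition
\ref{main} therefore give
$$\|\omega\,\mathcal Sf\|_E\le C\|\omega(D)f\|_{H^s},\qquad
\|\omega\,\mathcal D(U*V)\|_E\le C\|\omega U\|_E\|\omega V\|_E,$$
with $C$ independent of $\varepsilon$ and $\kappa$. Put
$\delta:=1/(8C^2)$. If $\|\omega(D)f\|_{H^s}<\delta$, then
\begin{equation}\label{fp}
U\mapsto\mathcal Sf+\mathcal D(U*U)
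\end{equation}
maps the ball $\{\|\omega U\|_E\le1/(4C)\}$ to itself, with Lipschitz
constant at most $\frac12$. It thus has a unique fixed point $U[f]$ in that
ball, and for two such data $f,g$,
\begin{equation}\label{lip}
\|\omega(U[f]-U[g])\|_E\le2C\|\omega(D)(f-g)\|_{H^s}.
\end{equation}
Since $\omega\ge1$, each of these balls lies in the one for $\kappa=0$, so
$U[f]$ does not depend on $\omega$. For $f\in B_\delta$ let $u[f]$ be the
inverse Fourier transform of $U[f]$.

\medskip
\noindent\textbf{Step 2.} Continuity in $H^{s'}$ for every $s'\ge s$.

Take $\kappa=s'-s$. For each $\varepsilon>0$ the norm
$\|\omega(D)f\|_{H^s}$ is equivalent to the $H^{s'}$ norm. By \eqref{lip}
and \eqref{en}, the map $f\mapsto u[f]$ is Lipschitz from the open set
$$\{f\in H^{s'}:\|\omega(D)f\|_{H^s}<\delta\}$$
to $C([0,1];H^{s'})$. As $\varepsilon\to0$ these sets exhaust
$B_\delta\cap H^{s'}$, by dominated convergence. This proves (i), including
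the case $s'=s$.

\medskip
\noindent\textbf{Step 3.} Smooth data.

Let $f\in B_\delta\cap H^3$, $U=U[f]$ and $u=u[f]$. By Steps 1 and 2,
$\la\xi\ra^{3-s}U\in Y$, and so $U\in L^1(\R^3)$. Thus $U*U\in L^1(\R^3)$
is the Fourier transform of $u^2$. By \eqref{phys}, the fixed point
equation for \eqref{fp} becomes
$$u(t)=e^{-it\Delta}f-i\int_0^te^{-i(t-t')\Delta}u(t')^2\,dt',
\qquad0\le t\le1.$$
Since $u\in C([0,1];H^3)$ and $H^3(\R^2)$ is an algebra, we may
differentiate this identity in $H^1$. This gives (ii).

\medskip
\noindent\textbf{Step 4.} Large data.

For $0<\lambda\le1$ let $f_\lambda(x):=\lambda^2f(\lambda x)$. Since
$\la\lambda\xi\ra\ge\lambda\la\xi\ra$ and $s<0$,
$$\|f_\lambda\|_{H^s}=\lambda\|\la\lambda\xi\ra^s\hat f\|_{L^2}
\le\lambda^{1+s}\|f\|_{H^s}.$$
Given $r$, choose $\lambda$ with $\lambda^{1+s}r\le\delta$. Dilations are
isomorphisms of every $H^{s'}$, so the map
$f\mapsto\lambda^{-2}u[f_\lambda](x/\lambda,t/\lambda^2)$ has all the
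required properties on $B_r$, with $T=\lambda^2$.
\end{proof}

\section{The proof of the estimate \eqref{bx}}

We first bound two model kernels, and then show that they dominate the
kernel of \eqref{bx}.

\subsection{Interaction of paraboloids}

Call a function $K(\zeta_1,\zeta_2)\ge0$ \emph{admissible} if
\begin{equation}\label{adm}
\iint K(\zeta_1,\zeta_2)F(\zeta_1)G(\zeta_2)H(\zeta_1+\zeta_2)\,
d\zeta_1d\zeta_2\les\|F\|_{L^2}\|G\|_{L^2}\|H\|_{L^2}
\end{equation}
for all non-negative $F,G,H$. By monotone convergence it suffices to test
bounded, compactly supported functions. Put
$$\alpha(\zeta):=\la\sigma(\zeta)\ra^{-b},\qquad
\rho(\theta):=\la\theta\ra^{-2b}.$$
Then $\alpha^2=\rho(\sigma)$, and $\rho\in L^1(\R)$ because $b>\frac12$.
We abbreviate $\alpha_1=\alpha(\zeta_1)$, $\alpha_2=\alpha(\zeta_2)$ and
$\alpha_0=\alpha(\zeta_1+\zeta_2)$.

\begin{lem}\label{str}
The kernel $K_1:=\alpha_1\alpha_2+\alpha_0\alpha_1+\alpha_0\alpha_2$ is
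admissible.
\end{lem}

\begin{proof}
Integrating first in $\tau_1$ and then setting $\xi_1=\frac\xi2+\eta$, we
find
$$(\alpha^2*\alpha^2)(\zeta)
=\int_{\R^2}(\rho*\rho)\big(\tau-\tfrac12|\xi|^2-2|\eta|^2\big)\,d\eta
\le\frac\pi2\|\rho\|_{L^1}^2,$$
by polar coordinates. The Cauchy--Schwarz inequality gives
$$\big((\alpha F)*(\alpha F)\big)^2\le(\alpha^2*\alpha^2)(F^2*F^2),$$
and hence $\|(\alpha F)*(\alpha F)\|_{L^2}\les\|F\|_{L^2}^2$. In other
words, the inverse Fourier transform of $\alpha F$ has $L^4(\R^3)$ norm
$\les\|F\|_{L^2}$.

By Plancherel's theorem, each of the three terms of $K_1$ contributes to
\eqref{adm} a constant times $\int u_1u_2\overline{u_0}\,dx\,dt$. Here
$\hat u_1,\hat u_2,\hat u_0$ are $F,G,H$, with two of them multiplied by
$\alpha$. Apply H\"older's inequality with those two factors in $L^4$ and
the third in $L^2$.
\end{proof}

Let $\Omega$ be the set of pairs $(\zeta_1,\zeta_2)$ with
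$|\xi_1\cdot\xi_2|\le\frac12|\xi_1||\xi_2|$, and let $\chi_\Omega$ be its
characteristic function.

\begin{lem}\label{lw}
The kernel
$K_2:=\chi_\Omega\,|\xi_1|^{1/2}|\xi_2|^{1/2}\alpha_0\alpha_1\alpha_2$ is
admissible.
\end{lem}

\begin{proof}
We claim that for all non-negative $F,G$,
\begin{equation}\label{det}
\big\|\alpha\cdot\big((\alpha F)*(\alpha G)\big)\big\|_{L^2}^2
\le\frac{\|\rho\|_{L^1}^3}{4}\iint
\frac{F(\zeta_1)^2G(\zeta_2)^2}{|\det(\xi_1,\xi_2)|}\,d\zeta_1d\zeta_2.
\end{equation}
Apply the Cauchy--Schwarz inequality to the convolution, this time
grouping each function with the weight of the other one:
$$\big((\alpha F)*(\alpha G)\big)^2\le(F^2*\alpha^2)(G^2*\alpha^2).$$
The left side of \eqref{det} is therefore at most
$$\iint F(\zeta_1)^2G(\zeta_2)^2
\Big(\int_{\R^3}\alpha(z)^2\alpha(z-\zeta_1)^2\alpha(z-\zeta_2)^2\,dz\Big)
d\zeta_1d\zeta_2.$$
Write $z=(\eta,|\eta|^2+\theta)$, so that $dz=d\eta\,d\theta$ and
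$$\sigma(z)=\theta,\qquad
\sigma(z-\zeta_j)=\theta+2\eta\cdot\xi_j-\tau_j-|\xi_j|^2\quad(j=1,2).$$
These three quantities are affine functions of $(\eta,\theta)$, with
Jacobian of modulus $4|\det(\xi_1,\xi_2)|$. So for almost every
$(\zeta_1,\zeta_2)$ the inner integral equals
$\|\rho\|_{L^1}^3/(4|\det(\xi_1,\xi_2)|)$. This proves \eqref{det}.

Now cut $\R^2$ into $24$ sectors of opening $\frac\pi{12}$. It suffices to
prove \eqref{adm} when $F$ and $G$ have spatial frequencies in sectors
$\Gamma_1$ and $\Gamma_2$ respectively. The integral vanishes unless some
pair of vectors in $\Gamma_1\times\Gamma_2$ forms an angle in
$[\frac\pi3,\frac{2\pi}3]$. In that case every pair forms an angle in
$[\frac\pi6,\frac{5\pi}6]$, so that
$$|\det(\xi_1,\xi_2)|\ge\tfrac12|\xi_1||\xi_2|
\qquad\text{on all of }\Gamma_1\times\Gamma_2.$$
To conclude, drop $\chi_\Omega$, remove $H$ by the Cauchy--Schwarz
inequality, and apply \eqref{det} to $|\xi|^{1/2}F$ and $|\xi|^{1/2}G$.
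\end{proof}

\subsection{Proof of the bilinear estimate \eqref{bx}}

The factor $L^b$ cancels one of $\alpha_0,\alpha_1,\alpha_2$, so
\begin{equation}\label{LK}
L^b\alpha_0\alpha_1\alpha_2\le K_1.
\end{equation}
We use this here and again in Section 4.

\begin{proof}[Proof of \eqref{bx}]
Set $F=wU$ and $G=wV$. By duality we have to show that
$$K:=\frac{w(\zeta)}{\la\sigma\ra\,w(\zeta_1)w(\zeta_2)}$$
is admissible. By \eqref{key} and \eqref{ab},
\begin{equation}\label{K}
K\le\mu^a\la\sigma\ra^{2b-1}\alpha_0\alpha_1\alpha_2
\le\max(\mu,L)^{1/2}\alpha_0\alpha_1\alpha_2.
\end{equation}
Since $\la\tau_j\ra\le\la\sigma_j\ra+|\xi_j|^2$ for $j=1,2$, we have
$\mu\le L+|\xi_1||\xi_2|$. Outside $\Omega$, the identity
$$\sigma=\sigma_1+\sigma_2-2\xi_1\cdot\xi_2$$
gives $|\xi_1||\xi_2|\le2|\xi_1\cdot\xi_2|\le3L$. Hence, everywhere,
$$\max(\mu,L)\le4L+\chi_\Omega|\xi_1||\xi_2|.$$
Insert this in \eqref{K}, and use $L^{1/2}\le L^b$ and \eqref{LK}. The
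result is
$$K\le2K_1+K_2,$$
so $K$ is admissible by Lemmas \ref{str} and \ref{lw}.
\end{proof}

\section{The proof of the estimate \eqref{by}}

The $X$ norm already controls the $Y$ norm, except in a region around the
positive $\tau$ axis. In that region we obtain a bound for each fixed
$\xi$.

\begin{proof}[Proof of \eqref{by}]
Let $J:=\la\sigma\ra^{-1}(U*V)$, and again set $F=wU$ and $G=wV$.

\medskip
\noindent\textbf{Step 1.} The region $\tau\le2|\xi|^2$.

Here $1+\tau^+\le2\la\xi\ra^2$, so $\la\xi\ra^s\les\la\sigma\ra^{-b}w$. By
the Cauchy--Schwarz inequality in $\tau$ and then \eqref{bx},
$$\|\chi_{\{\tau\le2|\xi|^2\}}J\|_Y\les\|J\|_X\les\|U\|_X\|V\|_X.$$

\medskip
\noindent\textbf{Step 2.} The region $\tau>2|\xi|^2$.

Here $\sigma>\frac\tau2>|\xi|^2$, so $\la\tau\ra\le2\la\sigma\ra$ and
$\la\xi\ra^2\le2\la\sigma\ra$. Moreover $\mu\le2L$. Indeed, if some
$\tau_j\le0$ then $\la\tau_j\ra\le\la\sigma_j\ra$, while if
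$\tau_1,\tau_2>0$ then $\mu\le\la\tau\ra$. Using \eqref{key}, and then
$a<\frac12<b$ and \eqref{LK}, we get
$$\frac1{\la\sigma\ra\,w(\zeta_1)w(\zeta_2)}
\le\frac{\la\tau\ra^a\mu^a}{\la\sigma\ra}\alpha_1\alpha_2
\les\la\sigma\ra^{2a-1}\Big(\frac L{\la\sigma\ra}\Big)^{a}\alpha_1\alpha_2
\les\la\xi\ra^{-2s-2}K_1.$$
For fixed $\xi_1,\xi_2$ we have
$\iint K_1^2\,d\tau_1d\tau_2\le9\|\rho\|_{L^1}^2$, because any two of
$\tau_1,\tau_2,\tau_1+\tau_2$ may be used as variables of integration. The
Cauchy--Schwarz inequality, first in $(\tau_1,\tau_2)$ and then in
$\xi_1$, yields
\begin{align*}
\la\xi\ra^s\int_{2|\xi|^2}^\infty J(\xi,\tau)\,d\tau
&\les\la\xi\ra^{-s-2}\int\|F(\xi_1,\cdot)\|_{L^2_\tau}
\|G(\xi-\xi_1,\cdot)\|_{L^2_\tau}\,d\xi_1\\
&\le\la\xi\ra^{-s-2}\|U\|_X\|V\|_X.
\end{align*}
Finally $\la\xi\ra^{-s-2}\in L^2(\R^2)$, since $s>-1$. This proves
\eqref{by}, and with it Proposition \ref{main} and Theorem \ref{lwp}.
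\end{proof}

\end{document}
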